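\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

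\begin{document}
\title[Sizes of isogeny classes over number fields of growing degree]{Sizes of isogeny classes of abelian varieties over number fields of growing degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal exponent in the bound for the size of the isogeny class of a fixed abelian variety over an extension of degree $d$, when the endomorphism algebra is a product of totally real fields and the monodromy is as large as this allows. For a generic abelian variety of dimension $g$ the exponent is $g/(2g+1)$. It drops to $(g+1)/(4g+2)$ if only principally polarized members are counted.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $A$ be an abelian variety of dimension $g\geq 1$ over a number field $K$, with all of its endomorphisms defined over $K$. For a finite extension $L/K$, let $\NN(A,L)$ be the number of $L$-isomorphism classes of abelian varieties which are $L$-isogenous to $A$. This number is finite by a theorem of Faltings \cite{Faltings}, and it is unbounded as $L$ varies.

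One would like to know how large it can be. For elliptic curves over $\Q$ it is at most $8$, by work of Mazur \cite{Mazur} and Kenku \cite{Kenku}, but bounds that do not depend on $A$ seem out of reach for $g>1$. A more accessible problem is to keep $A$ fixed and let the field grow.

\begin{question}
What is the infimum $\sigma(A)$ of the real numbers $\beta$ such that $\NN(A,L)\ll_{A,\beta}[L:K]^\beta$ for all finite extensions $L/K$?
\end{question}

For torsion points in place of isogenies, the answer is known. Hindry and Ratazzi conjectured a formula for the optimal exponent and proved it for a class of abelian varieties containing the one considered here \cite[Th\'eor\`eme 1.14]{HR}. Le Fourn, Lombardo and Zywina \cite{LLZ} deduced it in general from the Mumford--Tate conjecture.

For isogeny classes, the isogeny theorem of Masser and W\"ustholz \cite{MW} shows that $\sigma(A)$ is finite. The explicit versions of Gaudron and R\'emond \cite{GR14,GR23} give upper bounds for $\sigma(A)$, which tend to infinity with $g$. For non-CM elliptic curves, Barrios, Gonz\'alez-Jim\'enez and Novak \cite{BGN} classify the isogeny graphs and give their sizes exactly. In higher dimension one has to count stable lattices in a Bruhat--Tits building rather than in a tree. The set of these lattices is studied in \cite{OW}, and a related count over finite fields is carried out in \cite{LT}. We know of no abelian variety of dimension $g>1$ for which $\sigma(A)$ has been determined.

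We answer the question for the following abelian varieties.

\begin{definition}\label{def:type}
We say that $A$ is \emph{of full symplectic type} if two conditions hold.
\begin{enumerate}
\item[(i)] $\End(A)\otimes\Q$ is a product $F_1\times\dots\times F_s$ of totally real fields. Thus $A$ is isogenous to a product of pairwise non-isogenous simple abelian varieties $A_i$, of dimensions $g_i=h_i[F_i:\Q]$.
\item[(ii)] For each prime $\ell$, the Zariski closure of the $\ell$-adic Galois image contains the centralizer $\prod_i\Res_{F_i/\Q}\Sp_{2h_i}$ of $\End(A)$ in $\Sp_{2g}$.
\end{enumerate}
\end{definition}

In the language of \cite{HR}, condition (ii) says that $A$ is fully of Lefschetz type. It follows from (i) whenever every $h_i$ is odd or equal to $2$; see \cite[Corollaires 1.8 and 1.15]{HR}, the references given there, and \cite{Lombardo}. For $I\subseteq\{1,\dots,s\}$, put $A_I=\prod_{i\in I}A_i$ and let $\Hg(A_I)$ be its Hodge group.

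\begin{theorem}\label{thm:main}
If $A$ is of full symplectic type, then
\[
\sigma(A)=\max_{I\neq\emptyset}\frac{(\dim A_I)^2}{\dim\Hg(A_I)}
=\max_{I\neq\emptyset}\frac{\bigl(\sum_{i\in I}g_i\bigr)^2}{\sum_{i\in I}g_i(2h_i+1)}.
\]
In particular, $\sigma(A)=g/(2g+1)$ if moreover $\End(A)=\Z$.
\end{theorem}

Define $\sigma^{\mathrm{pp}}(A)$ like $\sigma(A)$, but counting only abelian varieties that admit a principal polarization.

\begin{theorem}\label{thm:pp}
If $A$ is of full symplectic type and $\End(A)=\Z$, then
\[
\sigma^{\mathrm{pp}}(A)=\frac{g+1}{4g+2}.
\]
\end{theorem}

For example, both theorems apply to every $A$ with $\End(A)=\Z$ whose dimension is odd or equal to $2$. If all $h_i$ equal $1$, we get $\sigma(A)=g/3$. This covers products of $g$ non-CM elliptic curves that are pairwise geometrically non-isogenous and, by \cite{Ribet}, the nonzero Jacobians $J_0(p)$ with $p$ prime.

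\begin{remark}
We do not treat abelian varieties with repeated factors, with factors of Albert type II, III or IV, or with smaller monodromy. The proof uses an ultraproduct and gives no explicit value for the implied constants.
\end{remark}

\section{Galois representations and lattices}

From now on $A$ is of full symplectic type. Write $\sigma_0$ for the maximum in Theorem \ref{thm:main} and put $\sigma_1=(g+1)/(4g+2)$.

Fix an embedding $\overline K\subset\C$. Let $T=H_1(A(\C),\Z)$, $V=T\otimes\Q$ and $n=2g$, and let $\psi$ be the Riemann form of a polarization. Put $F=\End(A)\otimes\Q$. After a $K$-isogeny we may assume that $\End(A)$ is the maximal order $\OO_F$. We identify $T_\ell=T\otimes\Z_\ell$ with the Tate module and write $\rho\colon\Gal(\overline K/K)\to\prod_\ell\GL(T_\ell)$ for the Galois representation.

Let $R=\End_{\OO_F}(T)$ and $R_\ell=R\otimes\Z_\ell$. The adjoint involution $x\mapsto x^*$ of $\psi$ fixes $F$ pointwise, so it preserves $R\otimes\Q$. Inside this algebra, the equation $uu^*=1$ defines the group $G=\prod_i\Res_{F_i/\Q}\Sp_{2h_i}$, and $x+x^*=0$ defines its Lie algebra $\g$. Put
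\[
\nu=\dim\g,\qquad G(\Z_\ell)=G(\Q_\ell)\cap\GL(T_\ell),\qquad \g_\ell=(\g\otimes\Q_\ell)\cap\End(T_\ell).
\]

Over $\C$ we have $V_\C=\bigoplus_\tau V_\tau$ and $\g_\C=\bigoplus_\tau\g_\tau$, where $\tau$ runs over the ring homomorphisms $F\to\C$ and $\g_\tau=\mathfrak{sp}(V_\tau)$. Every set $J$ of such $\tau$ satisfies
\begin{equation}\label{eq:convex}
\frac14\Bigl(\sum_{\tau\in J}\dim V_\tau\Bigr)^2\leq\sigma_0\sum_{\tau\in J}\dim\g_\tau .
\end{equation}
Indeed, if $k_i$ elements of $J$ factor through $F_i$, we must bound $(\sum k_ih_i)^2/\sum k_ih_i(2h_i+1)$. This function, taken to be $0$ at the origin, is convex on $\prod_i[0,[F_i:\Q]]$. Its maximum is therefore attained at a vertex, and equals $\sigma_0$.

Call a prime $\ell$ \emph{good} if it is odd, it is unramified in $F$, and $\psi$ is perfect on $T_\ell$. For such $\ell$, the ring $R_\ell$ is a product of matrix rings over unramified extensions of $\Z_\ell$, and $G(\Z_\ell)$ is the product of the corresponding symplectic groups. So $G(\Z_\ell)$ spans $R_\ell$ and has $\gg\ell^\nu$ elements modulo $\ell$. It is generated by transvections, which have $\ell$-power order in every finite continuous quotient. Hence its proper open subgroups have index at least $\ell$.

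\begin{proposition}\label{prop:open}
The image of $\rho$ contains an open subgroup of $\prod_\ell G(\Z_\ell)$.
\end{proposition}

\begin{proof}
We use two known facts, recalled in \cite[Theorem 2.8 and Proposition 2.9]{LLZ}. The first, due to Serre, is that after a finite extension of $K$ the image of $\rho$ is the product of the $\ell$-adic images. The second is that the $\ell$-adic image has index bounded independently of $\ell$ in the group of $\Z_\ell$-points of its Zariski closure (see also \cite[\S10]{HR}). By Definition \ref{def:type}(ii), the $\ell$-adic image then meets $G(\Z_\ell)$ in a subgroup of bounded index. For large good $\ell$, such a subgroup is all of $G(\Z_\ell)$.
\end{proof}

\subsection{Isogeny classes in terms of lattices}\label{sec:dictionary}

An abelian variety that is $L$-isogenous to $A$ is given by a lattice $\Lambda\subset V$ such that every $\Lambda\otimes\Z_\ell$ is stable under $\Gal(\overline K/L)$. Two lattices $\Lambda$ and $\Lambda'$ give $L$-isomorphic varieties exactly when $\Lambda'=\alpha\Lambda$ with $\alpha\in F^\times$.

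We call a lattice, over $\Z$ or over a valuation ring, \emph{self-dual} if some scalar multiple of $\psi$ is perfect on it. Whenever self-dual lattices are mentioned, we assume that $F=\Q$. In that case the self-dual lattices in $V$ are those whose abelian variety admits a principal polarization.

\subsection{From subgroups to submodules of the Lie algebra}

The next lemma makes the problem linear. As in \cite{HR,LLZ}, indices are computed along the congruence filtration.

\begin{lemma}\label{lem:linear}
There is a constant $C_0\geq2$ with the following property. For every prime $\ell$ and every open subgroup $H\leq G(\Z_\ell)$, there is a $\Z_\ell$-submodule $\h\subseteq\g_\ell$ that preserves all $H$-stable lattices and satisfies $[\g_\ell:\h]\leq C_0[G(\Z_\ell):H]$.
\end{lemma}

\begin{proof}
Let $\h$ be the span of the elements $u-u^{-1}=u-u^*$ with $u\in H$. It lies in $\g_\ell$ and preserves every $H$-stable lattice.

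Let $\gr_0H$ be the image of $H$ modulo $\ell$. For $k\geq1$, let $\gr_kH$ consist of the classes modulo $\ell$ of the $x\in\End(T_\ell)$ with $1+\ell^kx\in H$. For $k\geq0$, define $\gr_k\h$ in the same way by the condition $\ell^kx\in\h$. With $\bar\g=\g_\ell/\ell\g_\ell$, we have
\[
[G(\Z_\ell):H]=\prod_{k\geq0}[\gr_kG(\Z_\ell):\gr_kH],\qquad [\g_\ell:\h]=\prod_{k\geq0}[\bar\g:\gr_k\h].
\]
Suppose that $k\geq1$, and that $k\geq2$ if $\ell=2$. The exponential and logarithm give $\gr_kG(\Z_\ell)=\bar\g$. If $u=1+\ell^kx$, then $u-u^{-1}\equiv2\ell^kx\pmod{\ell^{2k}}$. So $\gr_kH\subseteq\gr_k\h$ for odd $\ell$, and $\gr_kH\subseteq\gr_{k+1}\h$ for $\ell=2$. It follows that $[\g_\ell:\h]\leq\ell^{3\nu}[G(\Z_\ell):H]$, which is enough for the finitely many primes that are not good.

For good $\ell$ it remains to prove that $|\gr_0H|\ll|\gr_0\h|$. The $\F_\ell$-span $E$ of $\gr_0H$ is an algebra stable under $*$. The equation $uu^*=1$ defines an algebraic group $U$ in $E$, and $\gr_0H\subseteq U(\F_\ell)$. The tangent space of $U$ at $1$ lies in $\{x\in E:x+x^*=0\}$. Each such $x$ equals $(x-x^*)/2$ and so belongs to $\gr_0\h$. Thus $\dim U\leq\dim\gr_0\h$. As $U$ is cut out by quadrics in an affine space of dimension at most $n^2$, B\'ezout's theorem gives $|U(\F_\ell)|\leq2^{n^2}\ell^{\dim U}$.
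\end{proof}

\section{Counting stable lattices}

This section proves the local estimate behind both theorems.

\begin{proposition}\label{prop:local}
Let $\varepsilon>0$ and $B\geq1$. There is a constant $C$ such that the following holds for every prime $\ell$, every real $D\geq2$ and every $\Z_\ell$-submodule $\h\subseteq\g_\ell$ of index at most $D$. There are at most $CD^{\sigma_0+\varepsilon}$ lattices $\Lambda\subseteq T_\ell$ with $\h\Lambda\subseteq\Lambda$ and $[T_\ell:\Lambda]\leq D^B$, and at most $CD^{\sigma_1+\varepsilon}$ of them are self-dual.
\end{proposition}

Over $\C[[t]]$, the count becomes a dimension, and $\h$ can be degenerated to a module that is close to a sum of principal congruence modules. We do this first, and then transfer the bound to $\Z_\ell$.

\subsection{Lattices over power series rings}

\begin{lemma}\label{lem:submodules}
Let $P$ be a $\C[[t]]$-module of finite length and put $n_k=\dim t^{k-1}P/t^kP$. The variety of submodules of $P$ has dimension at most $\sum_{k\geq1}n_k^2/4$.
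\end{lemma}

\begin{proof}
The map $Q\mapsto tQ$ takes submodules of $P$ to submodules of $tP$. It is a morphism on each locus where $\dim Q$ and $\dim tQ$ are constant. Its fibre over $Q'$ consists of subspaces of $\{x\in P:tx\in Q'\}/Q'$, which is a vector space of dimension $n_1$. So the fibres have dimension at most $n_1^2/4$, and we conclude by induction on the length.
\end{proof}

Write $V[[t]]=V\otimes\C[[t]]$, and similarly for $\g$, $V_\tau$ and $\g_\tau$. For $M\geq0$, let $X_M$ be the projective variety of $\C[[t]]$-lattices between $t^MV[[t]]$ and $t^{-M}V[[t]]$. For $\h\subseteq\g[[t]]$, let $X_M(\h)$ be the closed subvariety of $\h$-stable lattices, and let $X'_M(\h)$ be the closed subvariety of those that are also self-dual.

\begin{lemma}\label{lem:dimension}
If $\h\subseteq\g[[t]]$ is a $\C[[t]]$-submodule of finite colength $c$, then
\[
\dim X_M(\h)\leq\sigma_0(c+\nu^2),\qquad \dim X'_M(\h)\leq\sigma_1(c+\nu^2).
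\]
\end{lemma}

\begin{proof}
The submodules of colength $c$ contain $t^c\g[[t]]$, so they form a projective variety. Those $\h_0$ with $\dim X_M(\h_0)\geq\dim X_M(\h)$ form a nonempty closed subset, by semicontinuity of the fibre dimension of a proper morphism. This subset is stable under the kernel of $G(\C[[t]])\to G(\C)$, which acts through a connected unipotent algebraic group. By Borel's fixed point theorem \cite[Theorem 10.4]{Borel} it contains a fixed point, and we may replace $\h$ by that point. The same argument applies to $X'_M$. Differentiating the action, we may assume in both cases that
\[
[t\g[[t]],\h]\subseteq\h .
\]

Let $m_\tau$ be the least valuation of the $\tau$-component of an element of $\h$. Then
\begin{equation}\label{eq:colength}
c\geq\sum_\tau m_\tau\dim\g_\tau .
\end{equation}
Take an element of $\h$ with $\tau$-component $t^{m_\tau}x$, where $x(0)\neq0$. Bracketing it with elements of $t\g_\tau$ kills its other components. Since $\g_\tau$ is simple, it is spanned by the iterated brackets of $x(0)$ with between $1$ and $\nu$ elements of $\g_\tau$. Nakayama's lemma now gives
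\[
\h\supseteq t^{m'_\tau}\g_\tau[[t]],\qquad\text{where } m'_\tau=m_\tau+\nu .
\]

Let $\Lambda\in X_M(\h)$, and let $e_\tau$ be the least valuation of the $\tau$-component of an element of $\Lambda$. We have $\g_\tau w=V_\tau$ for every nonzero $w\in V_\tau$. So, again by Nakayama's lemma,
\begin{equation}\label{eq:sandwich}
\bigoplus_\tau t^{e_\tau+m'_\tau}V_\tau[[t]]\subseteq\Lambda\subseteq\bigoplus_\tau t^{e_\tau}V_\tau[[t]].
\end{equation}
Only finitely many tuples $(e_\tau)$ occur. By Lemma \ref{lem:submodules}, \eqref{eq:convex} and \eqref{eq:colength},
\[
\dim X_M(\h)\leq\sum_{k\geq1}\frac14\Bigl(\sum_{m'_\tau\geq k}\dim V_\tau\Bigr)^2\leq\sigma_0\sum_\tau m'_\tau\dim\g_\tau\leq\sigma_0(c+\nu^2).
\]

Now let $F=\Q$, so that there is a single $\tau$ and $\nu=g(2g+1)$. Fix a symplectic basis $v_i,w_i$ of $V_\C$. By the Cartan decomposition, the self-dual lattices in $X_M$ form finitely many $G(\C[[t]])$-orbits. Each contains a lattice with basis $t^{e+\beta_i}v_i,\ t^{e-\beta_i}w_i$, where $e,\beta_i\in\frac12\Z$ and $\beta_1\geq\dots\geq\beta_g\geq0$. The dimension of the orbit is the sum of the values of the positive roots, namely
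\[
\sum_{i<j}(\beta_i-\beta_j)+\sum_{i\leq j}(\beta_i+\beta_j)\leq g(g+1)\beta_1 .
\]
If the orbit meets $X'_M(\h)$, then $2\beta_1\leq m'_\tau$ by \eqref{eq:sandwich}. Its dimension is then at most $m'_\tau g(g+1)/2=\sigma_1m'_\tau\nu\leq\sigma_1(c+\nu^2)$.
\end{proof}

\subsection{Valued fields of residue characteristic zero}

We use Robinson's theorem \cite{Robinson}, for which see also \cite{vdD}. It states that the theory of algebraically closed nontrivially valued fields eliminates quantifiers in the language of rings with the relation $v(x)\leq v(y)$. It also states that the theory is complete once the characteristics of the field and of the residue field are fixed. To apply it, we recast Lemma \ref{lem:dimension} as a first-order sentence.

Fix a basis of $T$ and a $\Z$-basis $\xi_1,\dots,\xi_\nu$ of $\g\cap M_n(\Z)$. Put $r=n(n-1)/2$. Let $u(x)$ be the upper unitriangular matrix with entries $x_1,\dots,x_r$ above the diagonal, listed in order of nondecreasing distance from the diagonal.

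Let $(\Omega,v)$ be an algebraically closed nontrivially valued field of characteristic zero, with valuation ring $\OO$. For $\eta\in M_\nu(\OO)$ with $\det\eta\neq0$, let $\h_\eta$ be the $\OO$-span of the $\nu$ elements $\sum_i\eta_{ik}\xi_i$. For an invertible diagonal matrix $a$ over $\Omega$, put
\[
S(\eta,a)=\{x\in\Omega^r: a\,u(x)\,\OO^n\text{ is }\h_\eta\text{-stable}\}.
\]
Let $S'(\eta,a)$ be the subset where the lattice is also self-dual. Both sets are defined by first-order formulas in $x$, $\eta$ and $a$.

\begin{definition}
Let $b_1,\dots,b_r\in\Omega^\times$. A set $S\subseteq\Omega^r$ \emph{contains a box with sides} $b_1,\dots,b_r$ if
\[
\exists c_1\in\Omega\ \ \forall z_1\in\OO\ \cdots\ \exists c_r\in\Omega\ \ \forall z_r\in\OO:\quad (c_1+b_1z_1,\dots,c_r+b_rz_r)\in S .
\]
\end{definition}

Note that the centre $c_j$ may depend on the earlier coordinates.

\begin{lemma}\label{lem:box}
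Suppose that $\Omega$ has residue characteristic zero. If $S(\eta,a)$ contains a box with sides $b_1,\dots,b_r$, then
\[
-v(b_1\cdots b_r)\leq\sigma_0\,v(\det\eta).
\]
The same holds for $S'(\eta,a)$ with $\sigma_1$ in place of $\sigma_0$.
\end{lemma}

\begin{proof}
Since $\sigma_0$ and $\sigma_1$ are rational, both claims are first-order sentences. By completeness we may take $\Omega=\bigcup_e\C((t^{1/e}))$ with $v(t)=1$. We will use the box to build a stable lattice with many algebraically independent coordinates.

\emph{Step 1: a point of the box.} Choose $c_1$ as in the definition. Let $k_0\subset\C$ be a countable algebraically closed field containing the coefficients of $\eta$, $a$, $c_1$ and all the $b_j$. Given $c_j$ and $k_{j-1}$, take for $z_j$ a constant $\zeta_j\in\C\setminus k_{j-1}$, and choose a corresponding $c_{j+1}$ if $j<r$. Let $k_j\subset\C$ be a countable algebraically closed field containing $k_{j-1}$, $\zeta_j$ and, if $j<r$, the coefficients of $c_{j+1}$. We obtain a point $x=(c_j+b_j\zeta_j)_j$ of $S(\eta,a)$.

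All these series lie in $\C((t^{1/e}))$ for arbitrarily large $e$. Fix such an $e$ and rename $t^{1/e}$ as $t$. The order of a series $f$ in the new variable is $e\,v(f)$. Let $\h\subseteq\g[[t]]$ be the $\C[[t]]$-module defined by $\eta$. Its colength is $e\,v(\det\eta)$.

\emph{Step 2: deforming the point.} We construct a ring homomorphism $\iota\colon k_r\to\C[[t]]$ which is the identity on $k_0$ and satisfies $\iota(\alpha)\equiv\alpha\pmod t$. A map with this congruence property extends to an algebraic element by Hensel's lemma. It extends to a transcendental element by choosing any lift of that element.

Suppose $\iota$ is defined on $k_{j-1}$. Let $E_{j-1}\subset\C$ be the countable field generated by $k_r$ and the coefficients of all elements of $\iota(k_{j-1})$. Put
\[
\iota(\zeta_j)=\zeta_j+\sum_{m\geq1}z_{jm}t^m,
\]
where the $z_{jm}\in\C$ are algebraically independent over $E_{j-1}$, and extend $\iota$ to $k_j$.

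The rule $\sum\alpha_mt^m\mapsto\sum\iota(\alpha_m)t^m$ extends $\iota$ to an embedding $k_r((t))\to\C((t))$. It preserves the valuation and fixes $k_0((t))$. Hence $x'=\iota(x)$ lies in $S(\eta,a)$, and $\Lambda=a\,u(x')\,\C[[t]]^n$ is a point of $X_M(\h)$ for some $M$. We have $x'_j=\iota(c_j)+b_j\iota(\zeta_j)$. The series $\iota(c_j),b_j,x'_1,\dots,x'_{j-1}$ all have coefficients in $E_{j-1}$.

\emph{Step 3: counting parameters.} Put $u=u(x')$. There is a unique upper unitriangular matrix $w$ over $\C[[t]]$ such that $uw=u(y)$ with all $y_j\in t^{-1}\C[t^{-1}]$. It is found by induction on $q-p$ from
\[
(uw)_{pq}=u_{pq}+w_{pq}+\sum_{p<i<q}u_{pi}w_{iq}.
\]
The same induction shows that $y_1,\dots,y_{j-1}$ have coefficients in $E_{j-1}$. It also shows that $y_j$ is the polar part of $b_j\iota(\zeta_j)+f_j$ for some $f_j\in E_{j-1}((t))$.

For $1\leq m<-e\,v(b_j)$, the coefficient of $t^{e\,v(b_j)+m}$ in $y_j$ is thus a nonzero $k_0$-multiple of $z_{jm}$, plus an element of $E_{j-1}(z_{j1},\dots,z_{j,m-1})$. These coefficients are algebraically independent over $E_{j-1}$. So the coefficients of $y$ generate a field of transcendence degree at least $-e\,v(b_1\cdots b_r)-r$ over $k_0$.

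By uniqueness, $y$ depends only on the lattice $a^{-1}\Lambda$. Every automorphism of $\C/k_0$ that fixes $\Lambda$ therefore fixes $y$, so the coefficients of $y$ lie in the field of definition of $\Lambda$ over $k_0$. As $X_M(\h)$ is defined over $k_0$, Lemma \ref{lem:dimension} gives
\[
-e\,v(b_1\cdots b_r)-r\leq\dim X_M(\h)\leq\sigma_0\bigl(e\,v(\det\eta)+\nu^2\bigr).
\]
Divide by $e$ and let $e\to\infty$. For $S'(\eta,a)$, note that $\iota$ preserves self-duality, and argue with $X'_M(\h)$.
\end{proof}

\subsection{Lattices over $\Z_\ell$}

Normalize the absolute value by $|\ell|=\ell^{-1}$ and the Haar measure by $\vol\Z_\ell=1$.

\begin{lemma}\label{lem:tree}
Let $Y\geq2$, let $\mathcal B\subset\Q_\ell$ be a ball of measure at most $Y$, and let $P_r\subseteq\mathcal B^r$ be a compact open set of measure at least $1$. There are nonempty sets $P_j\subseteq\mathcal B^j$ for $0\leq j<r$ and numbers $\mu_1,\dots,\mu_r\in[Y^{-C},Y]$ such that
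\begin{enumerate}
\item[(i)] the fibre of $P_j$ over each point of $P_{j-1}$ has measure at least $\mu_j$;
\item[(ii)] $\mu_1\cdots\mu_r\geq\vol(P_r)/(C\log Y)^r$.
\end{enumerate}
Here $P_0$ is a point, and $C$ depends only on $r$.
\end{lemma}

\begin{proof}
Suppose $P_j$ has been constructed and has measure at least $Y^{-O(1)}$. The fibres of measure less than $\vol(P_j)/(2Y^{j-1})$ make up at most half of $P_j$. The measures of the other fibres lie in $O(\log Y)$ intervals $[\mu,2\mu)$. Let $[\mu_j,2\mu_j)$ be the interval that contributes most, and let $P_{j-1}$ be the set of points whose fibres have measure in it. Then $\mu_j\vol(P_{j-1})\gg\vol(P_j)/\log Y$. In particular $P_{j-1}$ has measure at least $Y^{-O(1)}$, and we can continue. Multiplying these inequalities gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Suppose the first claim fails. Then for each $i\geq1$ there are $\ell_i,D_i,\h_i$ for which the number of lattices exceeds $iD_i^{\sigma_0+\varepsilon}$. The number of sublattices of $\Z_\ell^n$ of bounded index is bounded independently of $\ell$, so $D_i\to\infty$. We drop the index $i$ where no confusion can arise.

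Each of these lattices has an upper triangular basis matrix $a\,u(x)\in M_n(\Z_\ell)$. Here $a$ is diagonal, its entries are powers of $\ell$ with product at most $D^B$, and $|x_j|\leq D^B$. There are $O((\log D)^n)$ choices of $a$. For given $a$, the $x$ that give one lattice form a coset of the unitriangular group over $\Z_\ell$, which has measure $1$. So for large $i$ we can choose $a$ such that
\[
P_r=\{x\in\Q_\ell^r: |x_j|\leq D^B\text{ for all }j,\ \ a\,u(x)\Z_\ell^n\text{ is }\h\text{-stable}\}
\]
has measure at least $D^{\sigma_0+3\varepsilon/4}$. Lemma \ref{lem:tree}, with $Y=D^B$, gives sets $P_j$ and numbers $\mu_j$ with
\begin{equation}\label{eq:mu}
\mu_1\cdots\mu_r\geq D^{\sigma_0+\varepsilon/2}
\end{equation}
for large $i$.

Put $m=\lceil\log D\rceil$. Each fibre of $P_j$ over $P_{j-1}$ contains $m$ points at mutual distances at least $\mu_j/m$. Otherwise it would be covered by fewer than $m$ balls of measure at most $\mu_j/m$.

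Fix a nonprincipal ultrafilter on the indices $i$, and let $\Omega$ be the ultraproduct of the fields $\overline\Q_{\ell_i}$. It is algebraically closed. For $x=(x_i)\in\Omega$, put
\[
\delta(x)=\lim\frac{\log|x_i|}{\log D_i}\in[-\infty,\infty],\qquad \OO=\{x\in\Omega:\delta(x)\leq0\},
\]
where the limit is taken along the ultrafilter. Then $\OO$ is a proper valuation ring of $\Omega$. The $\ell$-adic absolute value of a positive integer $k$ lies in $[1/k,1]$ for every $\ell$, so $\delta(k)=0$. Thus $\OO$ has residue characteristic zero, even if all the $\ell_i$ are equal.

Bases of the modules $\h_i$ define $\eta\in M_\nu(\OO)$ with $-1\leq\delta(\det\eta)\leq0$. The matrices $a$ define a diagonal matrix over $\Omega$, which we also call $a$. Let $P_j^*\subseteq\Omega^j$ be the ultraproduct of the sets $P_j$. Then $P_r^*\subseteq S(\eta,a)$. Since $|\overline\Q_\ell^\times|$ is dense in the positive reals, we can choose $b_j\in\Omega^\times$ with
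\[
\delta(b_j)=\lim\frac{\log\mu_j}{\log D}-\frac{\varepsilon}{4r}.
\]
We have $m\to\infty$ and $\log m=o(\log D)$. So each fibre of $P_j^*$ over $P_{j-1}^*$ contains infinitely many points $c$ for which the balls $c+b_j\OO$ are pairwise disjoint.

We claim that $S(\eta,a)$ contains a box with sides $b_1,\dots,b_r$. Put $S_r=S(\eta,a)$ and
\[
S_{j-1}=\{x\in\Omega^{j-1}:\exists c\in\Omega\ \ \forall z\in\OO:\ (x,c+b_jz)\in S_j\}.
\]
We show by descending induction that $P_j^*\subseteq S_j$; the case $j=0$ is the claim. Assume this for $j$, and let $x\in P^*_{j-1}$. By quantifier elimination, whether $(x,X)$ lies in $S_j$ depends only on the valuations of finitely many nonzero polynomials in $X$ over $\Omega$. These valuations are constant on any ball containing none of the roots. One of our infinitely many disjoint balls $c+b_j\OO$ contains no root. Since $(x,c)\in P_j^*\subseteq S_j$, the whole ball lies in the fibre of $S_j$ over $x$. Hence $x\in S_{j-1}$.

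Write $\sigma_0=p/q$ with positive integers $p,q$. Lemma \ref{lem:box} says that $(b_1\cdots b_r)^q(\det\eta)^p\in\OO$. Therefore
\[
\sum_j\delta(b_j)\leq-\sigma_0\,\delta(\det\eta)\leq\sigma_0 .
\]
But \eqref{eq:mu} gives $\sum_j\delta(b_j)\geq\sigma_0+\varepsilon/4$, a contradiction.

For the second claim, require self-duality in the definition of $P_r$. Then $P_r^*\subseteq S'(\eta,a)$, and the same argument applies with $\sigma_1$.
\end{proof}

\section{Isogeny classes over extensions of degree $d$}

\subsection{Upper bounds}

\begin{proposition}
We have $\sigma(A)\leq\sigma_0$. If $F=\Q$, then $\sigma^{\mathrm{pp}}(A)\leq\sigma_1$.
\end{proposition}

\begin{proof}
Let $[L:K]=d$ and $\varepsilon>0$. Let $H$ be the intersection of $\rho(\Gal(\overline K/L))$ with $\prod_\ell G(\Z_\ell)$. Write $H_\ell$ for its projection to $G(\Z_\ell)$ and $d_\ell$ for the index of $H_\ell$. Proposition \ref{prop:open} gives
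\begin{equation}\label{eq:indices}
\prod_\ell d_\ell\ll d .
\end{equation}
Let $n_\ell$ be the number of $H_\ell$-stable lattices $\Lambda\subseteq T_\ell$ with $R_\ell\Lambda=T_\ell$.

The $R$-stable lattices in $V$ are the lattices $\mathfrak aT$, with $\mathfrak a$ a fractional ideal of $\OO_F$. So every lattice $\Lambda\subset V$ can be scaled by $F^\times$ so that $R\Lambda=\mathfrak aT$, with $\mathfrak a$ in a fixed finite set of ideal class representatives. At each $\ell$ the ideal $\mathfrak a$ has a generator, and this generator commutes with the Galois action. By \S\ref{sec:dictionary},
\[
\NN(A,L)\ll\prod_\ell n_\ell .
\]

The $\g_\C$-modules $V_\tau$ are irreducible and pairwise non-isomorphic, so $\g$ generates the algebra $R\otimes\Q$. Choose positive integers $k_0$ and $b$ such that $k_0R$ lies in the $\Z$-span of the products of at most $b$ of the $\xi_i$. Let $\h$ be the module that Lemma \ref{lem:linear} attaches to $H_\ell$, and let $k$ be its index in $\g_\ell$. Thus $k\leq D:=C_0d_\ell$ and $k\g_\ell\subseteq\h$. A lattice $\Lambda$ counted by $n_\ell$ then contains $k_0k^bR_\ell\Lambda=k_0k^bT_\ell$. Its index is at most $D^B$, with $B$ depending only on $A$. Proposition \ref{prop:local} gives
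\[
n_\ell\leq C_1d_\ell^{\,\sigma_0+\varepsilon},
\]
with $C_1$ independent of $\ell$ and $L$.

Let $\ell$ be good. If $d_\ell=1$, then $n_\ell=1$, because $G(\Z_\ell)$ spans $R_\ell$. Otherwise $d_\ell\geq\ell$, and so $C_1\leq d_\ell^{\,\varepsilon}$ once $\ell\geq C_1^{1/\varepsilon}$. Hence $n_\ell\leq d_\ell^{\,\sigma_0+2\varepsilon}$ outside a finite set of primes that does not depend on $L$. By \eqref{eq:indices}, we get $\NN(A,L)\ll d^{\,\sigma_0+2\varepsilon}$.

For the second claim, count only self-dual lattices and use the second part of Proposition \ref{prop:local}.
\end{proof}

\subsection{Lower bounds}

The extremal fields will be subfields of division fields. Units of $\OO_F$ can identify different lattices, so we need levels modulo which there are few units. We find them by a pigeonhole argument in the spirit of Prachar \cite{Prachar}.

\begin{lemma}\label{lem:primes}
Let $k\geq2$. For all large $x$ there are distinct primes $\ell_1,\dots,\ell_k\in(x/2,x]$ which split completely in every $F_i$ and satisfy $\lcm(\ell_1-1,\dots,\ell_k-1)\leq x^2$.
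\end{lemma}

\begin{proof}
By Chebotarev's theorem there are $\gg x/\log x$ completely split primes in $(x/2,x]$. By Brun's upper bound sieve \cite[Theorem 2.2]{HalRic}, the number of primes $\ell\leq x$ such that $\ell-1$ has no prime factor $q\in[(\log x)^2,x^{1/k}]$ is
\[
\ll_k\frac{x}{\log x}\prod_q\Bigl(1-\frac1q\Bigr)\ll_k\frac{x\log\log x}{(\log x)^2}.
\]
So $\gg x/\log x$ of the split primes have the form $mq+1$ with such a $q$. Since $m\leq x/(\log x)^2$, some value of $m$ occurs at least $k$ times. For these $k$ primes, the least common multiple is at most $mq_1\cdots q_k\leq x^2$.
\end{proof}

\begin{proposition}
We have $\sigma(A)\geq\sigma_0$.
\end{proposition}

\begin{proof}
Fix a nonempty set $I$. Put $g_I=\dim A_I$ and $\nu_I=\sum_{i\in I}g_i(2h_i+1)$, and let $T_I$ be the corresponding direct summand of $T$. Fix $k\geq2$, take primes $\ell_1,\dots,\ell_k$ as in Lemma \ref{lem:primes} with $x$ large, and let $N$ be their product.

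For $\ell\mid N$, the Galois group acts on $T_I/\ell T_I$ by $\OO_F$-linear symplectic similitudes. Modulo the scalars $\F_\ell^\times$, these form a group of order $\prod_{i\in I}|\Sp_{2h_i}(\F_\ell)|^{[F_i:\Q]}\leq\ell^{\nu_I}$. So there is an extension $L/K$ of degree at most $N^{\nu_I}$ over which the action on $T_I/\ell T_I$ is scalar for all $\ell\mid N$.

For each $\ell\mid N$, choose a $g_I$-dimensional subspace $W_\ell\subseteq T_I/\ell T_I$ with nonzero projection to every eigenspace of $\OO_F$ on $T_I/\ell T_I$. This condition removes only $O(\ell^{g_I^2-1})$ points of the Grassmannian, so there are at least $\frac12\ell^{g_I^2}$ choices. Let $\Lambda\subseteq T$ consist of the elements whose $T_I$-component reduces into $W_\ell$ for all $\ell\mid N$. We obtain at least $2^{-k}N^{g_I^2}$ lattices. They are stable under $\Gal(\overline K/L)$, they contain $NT$, and they satisfy $R\Lambda=T$.

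If $\Lambda'=\alpha\Lambda$ for two of them, then $\alpha T=T$, so $\alpha\in\OO_F^\times$. Moreover $\alpha\Lambda$ depends only on $\alpha$ modulo $N$. The group $\OO_F^\times$ is generated by at most $g$ elements, and $(\OO_F/N\OO_F)^\times$ has exponent at most $x^2\leq4N^{2/k}$. So at most $(4N^{2/k})^g$ of our lattices give the same abelian variety, and
\[
\NN(A,L)\gg_kN^{g_I^2-2g/k}.
\]
Letting $x\to\infty$ gives $\nu_I\,\sigma(A)\geq g_I^2-2g/k$. Now let $k\to\infty$ and take the maximum over $I$.
\end{proof}

Theorem \ref{thm:main} is now proved.

\begin{proposition}
If $F=\Q$, then $\sigma^{\mathrm{pp}}(A)\geq\sigma_1$.
\end{proposition}

\begin{proof}
Over some finite extension $K'/K$, the variety $A$ is isogenous to a principally polarized abelian variety $A'$. For each prime $\ell$, the Galois action on $A'[\ell]$ becomes scalar over an extension $L/K'$ of degree at most $\ell^{g(2g+1)}$. There are at least $\ell^{g(g+1)/2}$ Lagrangian subgroups of $A'[\ell]$. The quotients of $A'$ by them are principally polarized and defined over $L$. Their lattices are distinct and have the same covolume, so no two are proportional. The quotients are thus pairwise non-isomorphic, and the claim follows on letting $\ell\to\infty$.
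\end{proof}

Together with the upper bound, this proves Theorem \ref{thm:pp}.

\end{document}
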